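\documentclass[12pt]{iopart}

\usepackage{amsfonts}
\usepackage{amssymb}

\def\a{\alpha}
\def\l{\ell}
\def\e{\epsilon}
\def\bl{{\bar\ell}}
\def\av#1{\left\langle#1\right\rangle}
\def\E{\mathbb{E}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}

\begin{document}

\title{Small-gap exponents and correlations in a deterministic reaction model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Politi and ben-Avraham [arXiv:1006.0121] argued that, for coalescing particles on a line with nearest-neighbour attraction $\l^{-\a}$, the gap distribution vanishes as $z^\a$. Their argument assumes scaling and discards correlations. We treat the problem without either assumption, for all $\a>0$ and a class of random initial states that includes the Poisson one. We prove that at every positive time the joint density of $k$ adjacent small gaps has a universal shape and an exponent $\sigma_k$, fixed by the self-similar collapse of $k$ gaps: $\sigma_1=\a$, $\sigma_2=4\a$, and $\sigma_k$ is of order $k^3$. The mean-field value $k\a$ is thus correct for $k=1$ only. For the time-averaged one-gap distribution we obtain every correction below relative order $z^{1+\a}$. All are positive, so small-gap slopes exceed $\a$ without defining a new exponent. We also prove bounds on this distribution that remain valid at arbitrarily long times, with the loss of one logarithm.
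\end{abstract}

\maketitle

\section{Introduction}

Consider overdamped particles on a line, which attract their nearest neighbours with a force decaying as a power $\a>0$ of the distance and which merge on contact. In a suitable unit of time the gaps evolve according to
\be
\label{model}
\frac{d\l_i}{dt}=f(\l_{i-1})-2f(\l_i)+f(\l_{i+1})\,,\qquad f(\l)=\l^{-\a}\,,
\ee
and a gap is deleted when it closes. The model was introduced in~\cite{BGP} to generalize a description of meandering crystal steps~\cite{PhysD}. Helmers, Niethammer and Vel\'azquez~\cite{HNV} proved the existence of infinite solutions and an upper coarsening estimate. Eichenberg~\cite{Eich} constructed special solutions whose typical gap follows the expected law $\bl\sim t^{1/(1+\a)}$.

For the reduced gap $z=\l/\bl$, simulations~\cite{BGP} suggest a distribution $h(z)\sim z^\beta$ at small $z$ with $\beta>\a$, while mean-field theory gives $\beta=\a$. Politi and ben-Avraham~\cite{PB} recovered $\beta=\a$ in the limit $z\to0$ by counting coalescence events. They take for granted the coarsening law and the power-law form of $h$, and they neglect the possibility that a small gap has a small neighbour. They estimated the corrections under two model assumptions for the correlations, and left open whether the true correlations produce a range of $z$ with a constant slope $\beta>\a$.

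Here we work with the exact dynamics. We start from $N$ independent gaps, and take the two outer gaps to be infinite ($f=0$). The initial gaps have a density $p>0$ on $(0,\infty)$, with finite mean $m$, such that
\be
\label{hyp}
p(\l)\,e^{\kappa\l}\ \mbox{is non-decreasing for some $\kappa>0$}\,.
\ee
This includes Poisson-distributed particles and gamma-distributed gaps of shape parameter at least one. Let $\rho_k(y,t)$ be the mean number density of blocks of $k$ consecutive gaps of sizes $y=(y_1,\dots,y_k)$, divided by $N$. Put $F(\l,t)=\int_0^\l\rho_1(x,t)\,dx$ and $c(t)=F(\infty,t)$. Up to rescaling, $\rho_1$ is $h$. We prove three results.

(I) {\em Joint distribution of small gaps.} For every $k\ge1$ and $t>0$ there is a number $B_k(t)\in(0,\infty)$ such that
\be
\label{I}
\lim_{\e\to0}\e^{-\sigma_k}\rho_k(\e z,t)=B_k(t)\,\Psi_k(z)\,,\qquad
\sigma_k=2\a\sum_{i=1}^k a_i^{-1-\a}\,,
\ee
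locally uniformly in $z\in(0,\infty)^k$. Here $a$ is the unique positive solution of
\be
\label{a}
a_i=2f(a_i)-f(a_{i-1})-f(a_{i+1})\,,\qquad f(a_0)=f(a_{k+1})=0\,,
\ee
and the positive function $\Psi_k$, given by Eq.~(\ref{Psi}), depends only on $\a$ and $k$. This holds for each $N\ge k+2$, and also when the limit $N\to\infty$ is taken first. One has $\sigma_1=\a$, $\sigma_2=4\a$ and
\be
\label{cubic}
\frac{\a}{6}\,k(k+1)(k+2)\le\sigma_k\le\frac{(1+\a)^2}{8}\,k(k+1)^2\,.
\ee

(II) {\em Corrections to the one-gap law.} Fix $0<t_1<t_2$ and let $J=c(t_1)-c(t_2)$. Let $\mu_j$ be the $j$th moment of $X_i=[f(\l_{i-1})+f(\l_{i+1})]/2$ at the instant when gap $i$ closes, taken over all closings between $t_1$ and $t_2$. Then, uniformly in large $N$,
\be
\label{II}
\bar\rho(\l)\equiv\int_{t_1}^{t_2}\rho_1(\l,t)\,dt
=\frac J2\,\l^\a\Bigg[\sum_{0\le j<1+1/\a}\mu_j\,\l^{j\a}+O(\l^{1+\a})\Bigg]
\ee
as $\l\to0$. The coefficients $J$ and $\mu_j$ in this formula are bounded away from $0$ and $\infty$.

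(III) {\em Bounds for all times.} Let $b=2(1+\a)$. For all $N$, all $\l>0$ and all $1\le t_1<t_2$,
\be
\label{III}
\fl
c\Big(t_1+\frac{\l^{1+\a}}{b}\Big)-c(t_2)\le
\frac{b}{\l^{1+\a}}\int_{t_1}^{t_2}F(\l,t)\,dt
\le C\,c(t_1)\ln\Big[t_2+\frac1{c(t_1)}\Big]\,,
\ee
where $C$ depends only on $\a$, $\kappa$ and $m$.

Section~2 establishes a monotonicity property that takes the place of a closure approximation. Sections~3, 4 and~5 prove (I), (II) and (III), and Section~6 returns to the measured exponent. Throughout, $C$ denotes constants independent of $N$, inequalities between vectors are componentwise, and $|y|=\sum_iy_i$.

\section{Monotonicity of the gap distributions}

Equation~(\ref{model}) reads $\dot\l_i=2[X_i-f(\l_i)]$. Since $X_i\ge0$ we have, as in~\cite{HNV},
\be
\label{slow}
\l_i^{1+\a}+bt\quad\mbox{is non-decreasing while gap $i$ is open.}
\ee
The total length does not increase, so each gap has a limit at a collision time. The finite system therefore has a unique evolution.

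Following~\cite{Eich}, we reverse time. Let $\Phi_s$ be the reversed flow of $n$ gaps, with no collisions. It is defined on $(0,\infty)^n$ for all $s\ge0$, because the smallest gap cannot shrink and no gap grows faster than $2f$. The reversed velocity of a gap increases with the sizes of its neighbours. By the comparison principle for cooperative systems~\cite{Smith}, $y\le y'$ then implies $\Phi_sy\le\Phi_sy'$. The total length grows at the rate $f(\l_1)+f(\l_n)$, so $|y|-|\Phi_sy|$ is non-decreasing in $y$. The Jacobian of $\Phi_s$,
\be
\label{D}
D_s(y)=\exp\Bigg[-2\a\int_0^s\sum_i(\Phi_{s'}y)_i^{-1-\a}\,ds'\Bigg]\,,
\ee
is also non-decreasing in $y$.

Trajectories without collisions carry a density $g$ at time $s$ into the density $T_{s,t}g(y)=g(\Phi_{t-s}y)D_{t-s}(y)$ at time $t$. Let $w(\l,t)>0$ solve $\partial_tw=\partial_\l(2fw)$, and put $W(y,t)=\prod_iw(y_i,t)$. Along a trajectory, $d\ln W/dt=2\sum_if'(\l_i)+\Lambda$ with $\Lambda=2\sum_iX_i\,\partial_\l\ln w(\l_i,t)$. Hence
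\be
\label{transport}
\frac{T_{s,t}g(y)}{W(y,t)}=\frac{g(\Phi_{t-s}y)}{W(\Phi_{t-s}y,s)}
\exp\Big(-\int_s^t\Lambda\,dt'\Big)\,,
\ee
where the integral follows the trajectory that ends at $y$. We choose
\be
w=\frac{\l^\a}{(\l^{1+\a}+bt)^{\a/(1+\a)}}\,,\qquad
\partial_\l\ln w=\frac{\a bt}{\l\,(\l^{1+\a}+bt)}\,.
\ee
Then $w=1$ at $t=0$, and $\Lambda$ is non-increasing in every gap.

Call $g\ge0$ {\em admissible} at time $t$ if it is integrable and $g(y)e^{\kappa|y|}/W(y,t)$ is non-decreasing in $y$. Equation~(\ref{transport}) and the properties of $\Phi_s$ show that $T_{s,t}$ preserves admissibility. So do sums and integration over some of the gaps. (The use of an invariant cone of monotone densities is borrowed from the theory of interval maps~\cite{LY}.)

For $t\ge t_0>0$ we have $\partial_\l\ln(\l^\a/w)\le\a(bt_0)^{-1/(1+\a)}$. With $K=\kappa+\a(bt_0)^{-1/(1+\a)}$, an admissible $g$ therefore has $g\,e^{K|y|}\prod_iy_i^{-\a}$ non-decreasing. Comparing $y_i$ with the values in $[y_i+1,y_i+2]$, and then repeating for each gap, we get
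\be
\label{cond}
g(y)\le e^{2K}y_i^\a\int_0^\infty g\,dy_i\,,\qquad
g(y)\le\prod_i\big(e^{2K}y_i^\a\big)\int g\,.
\ee

Let $P_n(y,t)$ be the probability density for having exactly $n$ gaps, of sizes $y$. We show by downward induction that every $P_n$ is admissible. By~(\ref{hyp}), this is true of $P_N(\cdot,t)=T_{0,t}P_N(\cdot,0)$. Assume that it is true of $P_n$, and that almost surely no two gaps have closed together before the $n$-gap stage.

Suppose that two gaps close together at the end of this stage, at a time in $(t_0,t_1)$. By~(\ref{slow}), both satisfy $y_i^{1+\a}\le b\nu$ during the last $\nu$ units of time. By~(\ref{cond}), the mean time spent in such states is $O(\nu^2)$. Dividing by $\nu$ and applying Fatou's lemma as $\nu\to0$, we see that the event has probability zero.

Next let $\hat y$ be $y$ with $y_j$ removed. For a continuous $\phi$ with compact support in $(0,\infty)^{n-1}\times(0,\infty)$, consider
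\be
\label{occ}
I_\nu=\frac1\nu\int\phi(\hat y(t),t)\,{\bf 1}\{\mbox{$n$ gaps},\ y_j^{1+\a}<b\nu\}\,dt\,.
\ee
Let $\nu$ be small. Once the integrand is non-zero, (\ref{slow}) keeps the other gaps away from zero for a time $2\nu$, and $y_j^{1+\a}$ decreases at the rate $b[1+o(1)]$ until gap $j$ closes. Thus $|I_\nu|\le2\sup|\phi|$. As $\nu\to0$, $I_\nu$ tends to the value of $\phi$ at the closing of gap $j$, or to zero if another gap closes first. Since $\int_{\l^{1+\a}<b\nu}\l^\a d\l=2\nu$, dominated convergence shows that the state and time of this closing have the density
\be
\label{source}
S_j(\hat y,t)=2\lim_{y_j\to0}y_j^{-\a}P_n(y,t)\,.
\ee
The limit exists by monotonicity and is admissible. So is $P_{n-1}(\cdot,t)=\sum_j\int_0^tT_{s,t}S_j(\cdot,s)\,ds$, which completes the induction.

The $\rho_k$ are sums of marginals of the $P_n$. We conclude that for all $N$ and $t\ge t_0$
\bea
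\rho_k(y,t)\,e^{K|y|}\prod_iy_i^{-\a}\quad\mbox{is non-decreasing in $y$}\,,\label{mono}\\
\rho_{k+1}(x,y,t)\,,\ \rho_{k+1}(y,x,t)\le e^{2K}x^\a\rho_k(y,t)\,,\label{nb}
\eea
where $\rho_0=c\le1$. By~(\ref{source}), closings whose left neighbour has size $x$ occur at the rate $2\lim_{\l\to0}\l^{-\a}\rho_2(x,\l,t)$ per initial gap, and similarly on the right.

At fixed $t$, Helly's selection theorem gives sequences $N\to\infty$ along which $\rho_k$ converges almost everywhere. By the infinite system we mean any such limit, defined at every point as the upper limit along the sequence.

\section{Relation between the exponents $\sigma_k$ and the collapse of $k$ gaps}

In this section $\Phi_s$ acts on $k$ gaps. Equation~(\ref{a}) says that $f(a_i)=\sum_jG_{ij}a_j$, where the symmetric matrix $G_{ij}=i(k+1-j)/(k+1)$, $i\le j$, is the inverse of the discrete Dirichlet Laplacian. This is the condition for a minimum of $\frac12a\cdot Ga-\sum_i\int_1^{a_i}f$. That function is strictly convex and coercive, and $f(0^+)=\infty$ excludes a minimum on the boundary. Hence $a$ exists and is unique.

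With $r(s)=[(1+\a)s]^{1/(1+\a)}$, the curve $r(s)a$ is a trajectory of $\Phi$. It is the time reversal of a self-similar collapse of all $k$ gaps. Fix a compact set $Z\subset(0,\infty)^k$ containing $a$. By comparison, there are $0<s_-<s_+$ such that
\be
\label{sandwich}
r(s+s_-)\,a\le\Phi_sz\le r(s+s_+)\,a\qquad(z\in Z,\ s\ge0)\,.
\ee
By~(\ref{D}), the derivative of $\ln[r(s)^{\sigma_k}D_s(z)]$ is then $O(s^{-2})$, so
\be
\label{Psi}
\Psi_k(z)=\lim_{s\to\infty}r(s)^{\sigma_k}D_s(z)
\ee
exists and is positive. It is non-decreasing, it is homogeneous of degree $\sigma_k$ by the scale invariance of~(\ref{model}), and $\Psi_k(z)=D_s(z)\Psi_k(\Phi_sz)$.

Put $u=\rho_k/\Psi_k$. We must show that $u(\e z,t)$ tends to a positive constant. From~(\ref{mono}),
\be
\label{umono}
u(y,t)\le\lambda^{\sigma_k}e^{K(|y'|-|y|)}u(y',t)\qquad\mbox{if}\quad y\le y'\le\lambda y\,.
\ee

\medskip\noindent{\em One step back in time.}
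Let $y=\e z$ with $z\in Z$, and let $s=\theta\e^{1+\a}$ with $0\le\theta\le\theta_0$ and $t-s\ge t_0$. Put $\eta=\e^\delta$, where $\delta=\min(1,\a)/(4k)$. We claim that for small $\e$
\bea
\fl u(y,t)\ge(1-C\eta)\,u\big((1-\Gamma\eta)\Phi_sy,\,t-s\big)\,,\label{L}\\
\fl u(y,t)\le(1+C\eta)\,u\big((1+\Gamma\eta)\Phi_sy,\,t-s\big)+C\eta\,u(\Gamma\e a,\,t-s)\,.\label{U}
\eea
The constants $C$ and $\Gamma\ge4$, and the threshold for $\e$, depend only on $\a$, $Z$, $\theta_0$ and $K$.

Call a block {\em isolated} if both its outer neighbours exceed $\sqrt\e$ at time $t-s$. By~(\ref{nb}), among the blocks with sizes in any given set, the fraction that is not isolated is at most $C\sqrt\e\le C\eta^{k+1}$. By~(\ref{slow}), the neighbours of an isolated block exceed $\sqrt\e/2$ up to time $t$. When lengths are measured in units of $\e$ and times in units of $\e^{1+\a}$, they exert a force $O(\e^{\a/2})=O(\eta^2)$. In these units the free trajectories that end near $z$ stay in a fixed compact set. Gronwall's inequality then shows that an isolated block follows such a trajectory, forward or backward, to within $C\e\eta^2$.

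For~(\ref{L}), take the cube $Q=y-[0,\e\eta]^k$, and let $Q_-$ be $Q$ shrunk by $C\e\eta^2$ on every side. An isolated block that lies in $\Phi_sQ_-$ at time $t-s$ lies in $Q$ at time $t$. Therefore
\[
\int_Q\rho_k(\cdot,t)\ge(1-C\eta)\int_{\Phi_sQ_-}\rho_k(\cdot,t-s)\,.
\]
The set $\Phi_sQ_-$ has volume $(\e\eta)^kD_s(y)[1+O(\eta)]$ and lies between the points $(1\pm\Gamma\eta)\Phi_sy$. Use~(\ref{mono}) to bound the left integrand above by its value at $y$, and the right one below by its value at $(1-\Gamma\eta)\Phi_sy$, up to factors $1+O(\eta)$. Division by $(\e\eta)^k\Psi_k(y)$ gives~(\ref{L}).

For~(\ref{U}), take $Q=y+[0,\e\eta]^k$, and let $Q_+$ be $Q$ enlarged by $C\e\eta^2$. To a block that lies in $Q$ at time $t$, associate the $k$ consecutive gaps at time $t-s$ that begin with its first member. This association is injective. By~(\ref{slow}), at time $t-s$ the members of the block, and any gaps between them that are about to close, are all smaller than $C\e$. If the associated block is isolated there can be no such intermediate gaps, so it is the original block and it lies in $\Phi_sQ_+$. Consequently
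\[
\int_Q\rho_k(\cdot,t)\le\int_{\Phi_sQ_+}\rho_k(\cdot,t-s)
+C\eta^{k+1}\int_{(0,C\e]^k}\rho_k(\cdot,t-s)\,.
\]
The last integral is at most $C\e^k\rho_k(\Gamma\e a,t-s)$ by~(\ref{mono}). Treating the other two as before gives~(\ref{U}).

\medskip\noindent{\em Bounds on $u$.}
Take $z=a$ and $\theta=\theta_1$, where $\Phi_{\theta_1}a=3a$. Each application of~(\ref{L}) or~(\ref{U}) then stays on the ray through $a$ and at least doubles the scale. Fix a small $r_0$, and define
\[
\fl
\tau_j=t_0+\theta_1r_0^{1+\a}\sum_{0\le i<j}2^{-i}\,,\qquad
V_j=\sup\{u(ra,t):\ 2^{-j}r_0<r\le\Gamma r_0,\ t\ge\tau_j\}\,.
\]
Equation~(\ref{nb}) gives $V_0\le C$, and~(\ref{U}) gives $V_{j+1}\le(1+C2^{-j\delta})V_j$. The $V_j$ are therefore bounded. As $t_0$ and $r_0$ can be arbitrarily small, $u(ra,t)\le C$ for small $r$ and all times bounded away from zero. For such times, (\ref{mono}) and~(\ref{nb}) extend this to
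\be
\label{upper}
\rho_k(y,t)\le C\,(\max_iy_i)^{\sigma_k-k\a}\prod_iy_i^\a\qquad\mbox{for all $y$}\,.
\ee
For large $y$ we have used $\sigma_k\ge k\a$, which is part of~(\ref{cubic}) and is proved below.

In the other direction, iterating~(\ref{L}) with $r_0$ small gives $u(ra,t)\ge\frac12u(r'a,t')$ for $r\le r_0$, with some $r'\in(r_0,3r_0]$ and $t'\in[t/2,t]$. By~(\ref{mono}), it is enough to bound from below the density of blocks with $y\le r_0a$ at time $t'$. Take an initial block close to $\Phi_{t'}(r_0a/2)$, flanked by two gaps larger than $M$. For large $M$, (\ref{slow}) keeps these two above $M/2$ until time $t'$. By Gronwall's inequality the block then satisfies $y\le r_0a$ at time $t'$. Since $p$ is positive and obeys~(\ref{hyp}), this configuration has a probability bounded below at each of the $N-k-1$ available positions. Thus $u(ra,t)\ge1/C$ for small $r$, uniformly for $N\ge k+2$ and $t$ in compact subsets of $(0,\infty)$.

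\medskip\noindent{\em Existence of the limit.}
Suppose that $R=[\e^{1+\a}+(1+\a)s]^{1/(1+\a)}$ is small. Iterate~(\ref{U}) along the ray, starting from $\e a$, and shorten the last step so that the total time is $s$. The steps start from scales $r=O(R)$ that at least double each time. Since $u$ is bounded, a step adds $O(r^\delta)$ to the estimate of $u$. It also adds $O(r^{1+\a+\delta})$ to the $(1+\a)$th power of the scale, beyond the free evolution. Summing the geometric series,
\be
\label{many}
u(\e a,t)\le u(R_+a,t-s)+CR^\delta\,,\qquad R_+=R\,[1+O(R^\delta)]\,.
\ee

Now fix $t$ and a large $\theta$, take $z,z'\in Z$, and put $s=\theta\e'^{\,1+\a}$. Below, $o(1)$ refers to $\e'\to0$ and $\e/\e'\to0$ at fixed $\theta$, uniformly in $N$, $z$ and $z'$. The constant in $C/\theta$ does not depend on $\theta$. One step~(\ref{U}) of duration $\theta\e^{1+\a}$, followed by~(\ref{sandwich}) and~(\ref{umono}), moves $\e z$ onto the ray at a scale $O(\e)$, with an error $C/\theta+o(1)$. Applying~(\ref{many}) for the remaining time, we find
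\[
u(\e z,t)\le u(R_+a,t-s)+C/\theta+o(1)\,,\qquad R_+=\e'r(\theta)[1+o(1)]\,.
\]
On the other hand, a single step~(\ref{L}) gives
\[
u(\e'z',t)\ge u(y',t-s)-o(1)\,,\qquad y'=[1-o(1)]\,\e'\Phi_\theta z'\,.
\]
Because $s_->0$ in~(\ref{sandwich}), we eventually have $R_+a\le y'\le(1+C/\theta)R_+a$. Equation~(\ref{umono}) now yields
\be
u(\e z,t)\le u(\e'z',t)+C/\theta+o(1)\,.
\ee
This inequality involves a single time and is uniform in $N$, so it also holds for the infinite system. Letting $\e\to0$, then $\e'\to0$, then $\theta\to\infty$, we see that the upper limit of $\sup_Zu(\e z,t)$ does not exceed the lower limit of $\inf_Zu(\e z,t)$. Together with the bounds on $u$, this proves~(\ref{I}).

\medskip\noindent{\em Values of the exponents.}
For $k=1$, Eq.~(\ref{a}) gives $a_1^{1+\a}=2$ and $\sigma_1=\a$. For $k=2$ it gives $a=(1,1)$ and $\sigma_2=4\a$. In general, the symmetry of $G$ and the inequality $x+1/x\ge2$ imply
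\[
\sigma_k=2\a\sum_{i,j}G_{ij}\frac{a_j}{a_i}\ge2\a\sum_{i,j}G_{ij}=\frac\a6\,k(k+1)(k+2)\,.
\]
For the upper bound put $f_i=f(a_i)$ and $v_i=f_i^{(1+\a)/(2\a)}$, so that $\sigma_k=2\a\sum_iv_i^2$. Divide~(\ref{a}) by $a_i$, sum by parts and use the Cauchy--Schwarz inequality:
\[
\fl
k=\sum_{i=0}^k(f_{i+1}-f_i)\big(f_{i+1}^{1/\a}-f_i^{1/\a}\big)
\ge\frac{4\a}{(1+\a)^2}\sum_{i=0}^k(v_{i+1}-v_i)^2\,.
\]
The lowest eigenvalue of $G^{-1}$ is $4\sin^2[\pi/(2k+2)]\ge4/(k+1)^2$, and~(\ref{cubic}) follows.

In the crystal-growth case $\a=1$, Eq.~(\ref{a}) gives $a_1/a_2=(1+\sqrt{17})/4$ for $k=3$ and $a_1/a_2=\sqrt2$ for $k=4$. Moreover, for $k=2$, Eq.~(\ref{transport}) with $w=\l$ has $\Lambda=2/(\l_1\l_2)$, which is the growth rate of $\ln(\l_1+\l_2)^2$ under $\Phi_s$. Hence
\be
\fl
\sigma_3=6+\sqrt{17}\,,\qquad\sigma_4=12+6\sqrt2\,,\qquad
\Psi_2(z)=\frac14\,z_1z_2(z_1+z_2)^2\qquad(\a=1)\,.
\ee

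\section{Corrections to the one-gap law}

Let $\av{\cdot}$ denote the average over closings between $t_1$ and $t_2$. For $k=2$, Eq.~(\ref{upper}) reads
\be
\label{pair}
\rho_2(x,x',t)\le C\,(xx')^\a\max(x,x')^{2\a}\,.
\ee
The mean number of closings with a neighbour smaller than $x$ is therefore at most $Cx^{1+3\a}$ per initial gap. In particular,
\be
\label{moment}
J\av{X^{1+1/\a}}\le C\,.
\ee

Fix a small $\l$ and put $\nu=\l^{2+\a}$. Let $\zeta(x)$ equal $1$ for $x\le\l$ and $0$ for $x\ge\l+\nu$, and be linear in between. Let $0\le\chi\le1$ be smooth, equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty]$. To a gap of size $x$, with neighbours $x_\pm$, assign the weight $\zeta(x)\psi$, where
\be
\psi=\frac{\chi(x_-/\l)\,\chi(x_+/\l)}{2[f(\l)-X]}\,.
\ee
Where $\psi\ne0$ we have $x_\pm>2\l$ and $X\le2^{-\a}f(\l)$. Hence $0\le\psi\le C\l^\a$ and $|\partial\psi/\partial x_\pm|\le C\l^{2\a}x_\pm^{-1-\a}$.

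The mean total weight, divided by $N$, is $O(\l^{1+2\a})$ at both $t_1$ and $t_2$, by~(\ref{nb}). Its change between these times is made of four terms.

(i) The closing of weighted gaps contributes $-J\av\psi$.

(ii) The factor $\psi$ jumps when a neighbour of a weighted gap closes. Such a closing has a neighbour smaller than $2\l$, so the jumps contribute $O(\l^\a\,\l^{1+3\a})$.

(iii) The neighbours drift. For $x<2\l<x_-$ we have $|\dot x_-|\le3f(x)+f(x_{--})$, where $x_{--}$ is the next gap to the left. By~(\ref{nb}), the conditional mean of $f(x_{--})$ given $x_-$ and $x$ is at most $C$. The contribution is thus bounded by
\[
C\l^{2\a}\int_{t_1}^{t_2}dt\int_0^{2\l}dx\,f(x)\int_x^\infty dx_-\,x_-^{-1-\a}\rho_2(x_-,x,t)\,.
\]
The innermost integral is $O(x^\a)$, by~(\ref{pair}) for $x_-<1$ and by $\rho_1(x,t)\le Cx^\a$ for $x_->1$. The total is $O(\l^{1+2\a})$, and the same holds for $x_+$.

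(iv) The gap itself drifts. For $\l<x<\l+\nu$,
\[
\zeta'(x)\,\dot x\,\psi=\nu^{-1}\chi(x_-/\l)\,\chi(x_+/\l)\,[1+O(\nu/\l)]\,.
\]
By~(\ref{pair}), replacing the two cutoffs by $1$ costs $O(\l^{1+4\a})$.

Adding the four terms, we obtain
\be
\label{balance}
\frac1\nu\int_\l^{\l+\nu}\bar\rho(x)\,dx=J\av\psi+O(\l^{1+2\a})\,.
\ee
If both neighbours exceed $3\l$, then $\psi=\frac12\l^\a/(1-X\l^\a)$ with $X\l^\a\le3^{-\a}$. Otherwise $X\l^\a\ge3^{-\a}/2$. In either case
\[
\Bigg|\psi-\frac{\l^\a}2\sum_{0\le j<1+1/\a}(X\l^\a)^j\Bigg|\le C\l^\a(X\l^\a)^{1+1/\a}\,,
\]
and by~(\ref{moment}) this error contributes $O(\l^{1+2\a})$ to~(\ref{balance}). Finally, (\ref{mono}) places the left side of~(\ref{balance}) between $\bar\rho(\l)$ and $\bar\rho(\l+\nu)$, up to factors $1+O(\l^{1+\a})$. This gives the pointwise expansion~(\ref{II}), with an absolute error $O(\l^{1+2\a})$.

It remains to bound the coefficients. Section~3 gives $\bar\rho(\l)\ge\l^\a/C$ for small $\l$, so $J\ge1/C$. The $\mu_j$ are then bounded above by~(\ref{moment}). By~(\ref{nb}), the closings with a finite neighbour larger than $M$ number at most $C\sup_t\int_M^\infty\rho_1\le Cm/M$ per initial gap. Only the very last closing has no finite neighbour. For large $M$ and $N$, at least half of the closings therefore have $X\ge f(M)/2$, which bounds the $\mu_j$ from below. This proves (II).

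\section{Small gaps at long times}

By~(\ref{slow}), a gap that closes between $t_1+\l^{1+\a}/b$ and $t_2$ is no larger than $\l$ during the preceding $\l^{1+\a}/b$ units of time. This proves the first inequality in~(\ref{III}).

For the second we use~(\ref{transport}) with $w=\l^\a$, for which $\Lambda=2\a\sum_iX_i/\l_i$. Put $L(t)=\int_{t_1}^t\Lambda\,dt'$, and condition on having $n$ gaps at time $t_1$. By~(\ref{cond}) with $t_0=1$, their density is at most $e^{2Kn}\prod_iy_i^\a$.

Now weight each history by $e^{L(t)}$. According to~(\ref{transport}), the ratio of the weighted density to $\prod_iy_i^\a$ is constant along trajectories between collisions. Suppose that this ratio is at most $M_j(t)$ after $j$ closings. Insert the weight in~(\ref{occ}), with $\phi\ge0$, and apply Fatou's lemma. It follows that each of the $n-j$ remaining gaps feeds the next stage with a source of density at most $2M_j(t)\prod_i\hat y_i^\a$. We may thus take $M_0=e^{2Kn}$ and $M_{j+1}(t)=2(n-j)\int_{t_1}^tM_j$, that is,
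\[
M_j(t)=e^{2Kn}{n\choose j}\,[2(t-t_1)]^j\,.
\]
Integrating against $e^{-|y|/\lambda}$ and summing over $j$, we get for any $\lambda>0$
\be
\E\Big[e^{L(t_2)-|y(t_2)|/\lambda}\,\Big|\,n\Big]\le
e^{2Kn}\big[C\lambda^{1+\a}+2(t_2-t_1)\big]^n\,.
\ee
We apply Jensen's inequality, as one does to Jarzynski's identity~\cite{Jar}. Since $\E\,n=Nc(t_1)$ and $\E\,|y(t_2)|\le Nm$, the choice $\lambda=1/c(t_1)$ gives
\be
\label{dissip}
N^{-1}\,\E\,L(t_2)\le C\,c(t_1)\ln[t_2+1/c(t_1)]\,.
\ee

Finally, consider $Y(t)=\sum_i\min\{(\l_i/\l)^{1+\a},1\}$. It is continuous across closings and satisfies $0\le\E\,Y(t)\le Nc(t)$. Almost everywhere,
\[
\frac{dY}{dt}=\frac b{\l^{1+\a}}\sum_{i:\,\l_i<\l}(X_i\l_i^\a-1)
\le\frac b{2\a}\,\Lambda-\frac b{\l^{1+\a}}\,\#\{i:\l_i<\l\}\,.
\]
Integrating from $t_1$ to $t_2$, averaging and using~(\ref{dissip}) completes the proof of~(\ref{III}).

\section{The measured exponent: discussion and conclusions}

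The leading term of~(\ref{II}) is the balance between small gaps and coalescence events that was used in~\cite{PB}. It reduces to their $h(z)=\a z^\a$ when their coarsening law is inserted. The neglect of small neighbours is now justified by~(\ref{pair}). It does not mean that small gaps are uncorrelated. By~(\ref{I}), the ratio $\rho_2(\e z_1,\e z_2)/[\rho_1(\e z_1)\rho_1(\e z_2)]$ vanishes as $\e^{2\a}$, which makes precise the anti-correlation observed in~\cite{BGP}. Non-linear spectra of exponents also occur for coalescing Brownian particles~\cite{MRTZ}. There the growth is quadratic in the number of particles, whereas here it is cubic.

What does a fit of the slope measure? Equation~(\ref{II}) gives
\be
\log_2\frac{\bar\rho(2\l)}{\bar\rho(\l)}=
\a+\frac{2^\a-1}{\ln2}\,\mu_1\l^\a+O(\l^{2\a}+\l^{1+\a})\,,\qquad\mu_1>0\,.
\ee
With the true correlations, then, the slope approaches $\a$ from above, and the excess decays only as $\l^\a$. This confirms the behaviour found in~\cite{PB} for model correlations. It also agrees with the simulations, in which the excess is large for small $\a$ and fades for large $\a$. The explicit part of~(\ref{II}) is a sum of distinct powers with positive coefficients, so it is strictly convex on a log-log plot. To the accuracy of the expansion there is no plateau at a slope $\beta>\a$.

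Equation~(\ref{III}) limits such a plateau at long times as well. For this paragraph only, assume the coarsening law in the weak form that $c(t)\,t^{1/(1+\a)}$ stays between two positive constants. Put $\bl=t^{1/(1+\a)}$, choose a constant $\lambda$ such that $c(\lambda t)\le c(2t)/2$, and let $H(z)=\int_t^{\lambda t}F(z\bl,t')\,dt'/\int_t^{\lambda t}c(t')\,dt'$ be the averaged cumulative distribution. Then for large $t$ and all $z\le1$
\be
\label{H}
C^{-1}z^{1+\a}\le H(z)\le Cz^{1+\a}\ln t\,.
\ee
Hence $\ln H/\ln z\to1+\a$ whenever $\ln(1/z)\gg\ln\ln t$. If $H\propto z^{1+\beta}$ with $\beta>\a$ on a range $z_1\le z\le z_2\le1$, then (\ref{H}) and $H\le1$ force
\[
(z_2/z_1)^{\beta-\a}\le C\min\{\ln t,\ z_2^{-1-\a}\}\,.
\]

Some questions remain. The limits in (I) and (II) are taken at fixed times, and we have not shown that they commute with $t\to\infty$, nor that the logarithm in~(\ref{H}) can be removed. Our constants are not sharp enough to predict the value of the slope at the sizes $z\gtrsim0.05$ reached in the simulations. Initial distributions that violate~(\ref{hyp}), such as those of bounded support, and the range $\a\le0$ are not covered.

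\end{document}
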